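\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\p}{\partial}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}

\title{\bf The inverse metric and the traceless bisectional curvature
operator under the K\"ahler--Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Curvature conditions preserved by the Ricci flow have been central to the
subject since R.~Hamilton's 1982 work on three-manifolds \cite{H82}.
Hamilton \cite{H86} showed that non-negativity of the curvature operator is
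such a condition, and H.~Chen \cite{HC} did the same for 2-non-negativity.
For K\"ahler metrics the basic example is non-negative bisectional
curvature, due to S.~Bando \cite{Ba} and N.~Mok \cite{Mok}. Non-negative
Ricci curvature, on the other hand, can be lost under the K\"ahler--Ricci
flow, as D.~Knopf's complete examples show \cite{Kn}.

The curvature of a K\"ahler manifold $X$ is a symmetric bilinear form on
real $(1,1)$-forms. Its restriction to the traceless forms defines the
\emph{traceless bisectional curvature operator} $\cS$. One calls $\cS$
\emph{2-non-negative} (\emph{2-positive}) if the sum of its two lowest
eigenvalues is non-negative (positive). Phong and Sturm \cite{PS} found
that on complex surfaces this condition survives the flow and keeps the
Ricci curvature positive. X.~X.~Chen and H.~Li \cite{CL} extended this to
all dimensions. The purpose of this paper is to prove their theorem
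directly from the definition of the flow.

\begin{theo}[Chen--Li]\label{main}
Let $g(t)$ be a K\"ahler--Ricci flow, normalized or not, on a compact
connected complex manifold $X$ of dimension $n\ge2$.
\begin{enumerate}
\item If $\cS$ is non-negative at $t=0$, it remains so. If it is also
positive at one point at $t=0$, it is positive on all of $X$ for $t>0$.
\item If $\cS$ is 2-non-negative at $t=0$, it remains so. If it is also
2-positive at one point at $t=0$, it is 2-positive on all of $X$ for $t>0$.
\end{enumerate}
In both cases, if $g(0)$ has positive (non-negative) Ricci curvature, then
so does $g(t)$.
\end{theo}

The shortest earlier route that we know is through B.~Wilking's general
criterion \cite{Wi}; see also \cite{U2}. It has four stages. One derives the
evolution equation of the curvature tensor. One passes to moving frames and
writes the reaction term as $\Rm^2+\Rm^\#$. One checks that the resulting
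ODE preserves the condition, by a second variation along adjoint orbits.
Finally one applies weak and strong maximum principles for systems. The
proof in \cite{CL} has the same outline, with a computation of structure
constants in the third stage.

The proof below needs no evolution equation for the curvature tensor, no
moving frames or parallel transport, no second variation, and no maximum
principle for systems. Indeed it never takes a covariant derivative. In
holomorphic coordinates the flow is the quadratic equation
\begin{equation}\label{flow}
\p_t g^{i\bar j}=g^{p\bar q}\,\p_p\p_{\bar q}g^{i\bar j}
-\p_pg^{i\bar q}\,\p_{\bar q}g^{p\bar j}
\end{equation}
for the inverse metric. Our observation is that the plain coordinate
Hessian $\p_k\p_{\bar l}g^{i\bar j}$ lies above the curvature and touches it
at the center of normal coordinates, so it can replace the curvature in a
maximum principle argument. Its evolution is read off from \eqref{flow} by
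the product rule. Moreover it can be tested on a \emph{constant} matrix
$A$, since the relevant constraints $\tr A=0$ and $\tr A^2=0$ do not involve
the metric. Parts 1 and 2 are thereby proved together, and the only
analytic input is the scalar heat equation.

Several ingredients come from earlier work, though we prove each of them
here. Equation \eqref{flow} is taken from Y.~Ustinovskiy
\cite[Section~3]{U1}, who used it for the Hermitian curvature flow on
homogeneous spaces. The inverse metric also appears in X.~Wan's treatment
of the Bando--Mok theorem \cite{Wan}. The right side of \eqref{square} below
is Hamilton's $\Rm^\#$. The use of $\tr A^2=0$, and the fact that only the
curvature on commutators $[A,\cdot\,]$ matters, are Wilking's \cite{Wi}; we
combine them with an eigenbasis as in \cite{HC,CL}. Barriers for curvature
eigenvalues are used in \cite{BCW}, and comparison with the heat equation
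goes back at least to \cite{H86} (see also \cite{Ri}). The pointwise
inequality in the Ricci step is that of Cao--Hamilton and X.~X.~Chen (see
\cite{XC}). What we have not found elsewhere is the use of the Hessian of the
inverse metric as the barrier.

The same test matrices give a short proof of the pointwise results of
\cite{CL}. Here $R$ denotes the scalar curvature.

\begin{theo}\label{pointwise}
Suppose that $n\ge2$ and $\cS$ is 2-non-negative. Then the orthogonal
bisectional curvature is non-negative, and so is the sum of any two Ricci
eigenvalues. If $n\ge3$, then $|\Rm|\le C(n)R$.
\end{theo}

\begin{rem}
The first version of \cite{CL} omits the restriction $n\ge3$, but it is
needed. A product of two Riemann surfaces of constant curvatures $a$ and
$-a$ has $\cS=0$ and $R=0$, however large $a$ is.
\end{rem}

Along the flow, bounded scalar curvature does give bounded curvature in
dimension two as well (compare \cite{XC}).

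\begin{cor}\label{bound}
In the setting of Theorem \ref{main}, suppose that $g(0)$ has
2-non-negative $\cS$ and $\Ric\ge-a\,g(0)$, where $a\ge0$. Then
$|\Rm|\le C(n)(R+ae^{-t})$ along the normalized flow.
\end{cor}

The proof of Theorem \ref{main} is contained in Sections 2, 3 and 5.

\section{Basic K\"ahler geometry}

\subsection{Notation}

We work in holomorphic coordinates and sum over paired upper and lower
indices. The curvature tensor is
\[
R_{k\bar lp\bar q}=-\p_k\p_{\bar l}g_{p\bar q}
+g^{a\bar b}\,\p_kg_{p\bar b}\,\p_{\bar l}g_{a\bar q}.
\]
Put $R^{i\bar j}_{k\bar l}=g^{i\bar q}g^{p\bar j}R_{k\bar lp\bar q}$, so
that $R^{i\bar j}=g^{k\bar l}R^{i\bar j}_{k\bar l}$ is the Ricci tensor with
raised indices. Applying the rule $\p(G^{-1})=-G^{-1}(\p G)G^{-1}$ twice
gives
\begin{equation}\label{hess}
\p_k\p_{\bar l}g^{i\bar j}=R^{i\bar j}_{k\bar l}
+g_{p\bar q}\,\p_kg^{i\bar q}\,\p_{\bar l}g^{p\bar j}.
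\end{equation}

Every point is the center of \emph{normal coordinates} \cite{Bo}, meaning
that at this point
\begin{equation}\label{normal}
g^{i\bar j}=\delta_{ij},\qquad \p_kg^{i\bar j}=0,\qquad
\p_k\p_lg^{i\bar j}=0 .
\end{equation}
The conjugate derivatives then vanish too. To obtain such coordinates, start
with $g_{i\bar j}(0)=\delta_{ij}$ and set
\[
w^j=z^j+\tfrac12\,\p_kg_{i\bar j}(0)z^iz^k
+\tfrac16\,\p_k\p_lg_{i\bar j}(0)z^iz^kz^l .
\]
By the K\"ahler condition, $\p w^j/\p z^i$ is the holomorphic part of the
second order Taylor polynomial of $g_{i\bar j}$. In the coordinates $w$ this
part is therefore $\delta_{ij}$, and the same follows for the inverse
matrix.

\subsection{The K\"ahler--Ricci flow}

If $g(t)$ solves the normalized equation $\p_tg=g-\Ric$, then $e^{-t}g(t)$
solves the unnormalized one in the time variable $1-e^{-t}$. The conditions
in Theorem \ref{main} are scale invariant, so we assume until Section 6 that
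$\p_tg=-\Ric$, that is,
\[
\p_tg^{i\bar j}=R^{i\bar j}.
\]
By the K\"ahler condition,
$g^{k\bar l}\p_kg^{i\bar q}
=-g^{k\bar l}g^{a\bar q}g^{i\bar b}\,\p_kg_{a\bar b}$
is symmetric in $l$ and $q$. Hence
$g_{p\bar q}g^{k\bar l}\p_kg^{i\bar q}=\p_pg^{i\bar l}$, and contracting
\eqref{hess} with $g^{k\bar l}$ proves \eqref{flow}.

Let $\Box=\p_t-g^{p\bar q}\p_p\p_{\bar q}$. This operator will act only on
functions; components of tensors are treated as functions on the chart. Fix
$(x_0,t_0)$ and take time-independent coordinates which are normal at $x_0$
for $g(t_0)$. Differentiate \eqref{flow} by $\p_k\p_{\bar l}$, and
separately by $\p_t$. In view of \eqref{hess} and \eqref{normal}, at
$(x_0,t_0)$ we get
\begin{align}
\Box\,\p_k\p_{\bar l}g^{i\bar j}
&=R^{p\bar q}_{k\bar l}R^{i\bar j}_{p\bar q}
-R^{i\bar q}_{p\bar l}R^{p\bar j}_{k\bar q},\label{boxhess}\\
\Box R^{i\bar j}&=R^{p\bar q}R^{i\bar j}_{p\bar q}.\label{boxric}
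\end{align}
At this point $\Box g^{i\bar j}$ and the spatial gradient of $g^{i\bar j}$
vanish. By the chain rule the same is true for any smooth function $N$ of
the matrix $(g^{i\bar j})$. So if $N(x_0,t_0)=1$, then for every smooth $F$
\begin{equation}\label{quot}
\Box(F/N)=\Box F\qquad\text{at }(x_0,t_0).
\end{equation}

\section{The traceless bisectional curvature operator}

\subsection{Definition and the evolution of a barrier}

On endomorphisms $A=A^k_i\,\p_k\otimes dz^i$ of $T^{1,0}X$ we have the
Hermitian form and the norm
\[
\cR(A,B)=R^{i\bar j}_{k\bar l}\,A^k_i\,\overline{B^l_j},\qquad
|A|^2=g_{k\bar l}\,g^{i\bar j}A^k_i\,\overline{A^l_j}.
\]
In a unitary frame the matrix units $E_{ki}=\p_k\otimes dz^i$ satisfy
\begin{equation}\label{units}
\cR(E_{ki},E_{lj})=R^{i\bar j}_{k\bar l}=R_{k\bar ij\bar l}.
\end{equation}
Real $(1,1)$-forms correspond to Hermitian matrices, on which $\cR$ is the
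usual real symmetric curvature form. The operator $\cS$ represents its
restriction to the traceless Hermitian matrices.

\begin{prop}\label{barrier}
In normal coordinates at $(x_0,t_0)$, let $A$ be a constant matrix with
$|A|=1$ at $(x_0,t_0)$, and put
\[
f=|A|^{-2}A^k_i\,\overline{A^l_j}\;\p_k\p_{\bar l}g^{i\bar j},\qquad
D=\sum_{a,b}\,[A,E_{ab}]\otimes E_{ba}.
\]
Then $f\ge\cR(A,A)/|A|^2$, with equality at $(x_0,t_0)$. The tensor $D$
changes sign when its two factors are exchanged. At $(x_0,t_0)$ we have
$|D|^2\le4n$ and
\begin{equation}\label{square}
\Box f=\tfrac12\,\cR_2(D,D),
\end{equation}
where $\cR_2$ is the Hermitian form given by
$\cR_2(B\otimes C,B'\otimes C')=\cR(B,B')\,\cR(C,C')$.
\end{prop}

\begin{proof}
By \eqref{hess}, $|A|^2f-\cR(A,A)$ is the squared length of the vector
$v^p=\overline{A^l_j}\,\p_{\bar l}g^{p\bar j}$, which vanishes at
$(x_0,t_0)$. This is the first claim. Next, expanding the commutator gives
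$D=U-V$, where
\[
U=\sum_{i,k,p}A^k_i\,E_{kp}\otimes E_{pi},\qquad
V=\sum_{i,k,p}A^k_i\,E_{pi}\otimes E_{kp}.
\]
Exchanging the factors swaps $U$ and $V$, and both have length $\sqrt n$
at $(x_0,t_0)$. By \eqref{quot}, \eqref{boxhess} and \eqref{units},
\[
\Box f=\cR_2(U,U)-\cR_2(V,U)=\cR_2(D,U).
\]
The exchange preserves $\cR_2$, so this also equals $-\cR_2(D,V)$.
Averaging the two expressions gives \eqref{square}.
\end{proof}

\subsection{Pointwise properties}

Let $\lambda_1\le\dots\le\lambda_m$, $m=n^2-1$, be the eigenvalues of
$\cS$. Set
\begin{align*}
\mu_1&=\lambda_1,&\cC_1&=\{A:\tr A=0\},\\
\mu_2&=\tfrac12(\lambda_1+\lambda_2),&\cC_2&=\{A:\tr A=\tr A^2=0\}.
\end{align*}

\begin{prop}\label{test}
Let $r\in\{1,2\}$. At each point of $X$:
\begin{enumerate}
\item[(a)] $\cR(A,A)\ge\mu_r|A|^2$ for all $A\in\cC_r$.
\item[(b)] Equality holds for some unit $A\in\cC_r$ such that
$W=\{B:\tr B=\tr AB=0\}$ has an orthonormal basis which diagonalizes
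$\cR|_W$ with entries in $[\mu_r,\lambda_m]$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $H_1,\dots,H_m$ be orthonormal Hermitian eigenvectors of $\cS$. Any
traceless $A$ is $\sum c_\alpha H_\alpha$ with $c_\alpha\in\mathbb C$, and
\[
|A|^2=\sum|c_\alpha|^2,\qquad \tr A^2=\sum c_\alpha^2,\qquad
\cR(A,A)=\sum\lambda_\alpha|c_\alpha|^2 .
\]
This gives (a) for $r=1$. If $\tr A^2=0$, then $|c_1|^2\le\frac12|A|^2$, so
\[
\cR(A,A)\ge\lambda_2|A|^2-(\lambda_2-\lambda_1)|c_1|^2\ge\mu_2|A|^2 .
\]
For (b), take $A=H_1$ and the basis $H_2,\dots,H_m$ if $r=1$. Take
$A=(H_1+\sqrt{-1}H_2)/\sqrt2$ and the basis $A,H_3,\dots,H_m$ if $r=2$.
\end{proof}

Since $E_{ij}\in\cC_2$ for $i\ne j$, part (a) and \eqref{units} show that in
any unitary frame
\begin{equation}\label{ob}
R_{i\bar ij\bar j}\ge\mu_2\ge\mu_1\qquad(i\ne j).
\end{equation}

\section{Proof of Theorem \ref{pointwise}}

\begin{proof}
The first claim is \eqref{ob}. Fix a unitary frame and write
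$K_i=R_{i\bar ii\bar i}$. For $i\ne j$ and $|\theta|=1$ the matrix
$A_\theta=E_{ii}-E_{jj}+\theta E_{ij}-\bar\theta E_{ji}$ lies in $\cC_2$.
Averaging $\cR(A_\theta,A_\theta)\ge0$ over the circle, we obtain
\begin{equation}\label{pairs}
0\le(K_i+K_j-2R_{i\bar ij\bar j})+2R_{i\bar ij\bar j}=K_i+K_j ,
\end{equation}
an inequality familiar from the study of orthogonal bisectional curvature
(cf.\ \cite{GZ}). By \eqref{ob} we have $R_{i\bar i}\ge K_i$. Hence
$R_{i\bar i}+R_{j\bar j}\ge0$ and $R\ge\sum K_i$.

If $n\ge3$, adding \eqref{pairs} over the pairs that avoid $i$ gives
$\sum_{j\ne i}K_j\ge0$. Thus $K_i\le R$ for all $i$, and then
$K_i\ge-K_j\ge-R$. The frame was arbitrary, so all holomorphic sectional
curvatures lie in $[-R,R]$. They determine the curvature tensor by
polarization, and $|\Rm|\le C(n)R$ follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix a compact interval $[0,T]$ on which the flow exists. We use one
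classical fact. For smooth $u_0\ge0$ on $X$, the linear equation $\Box u=0$
has a smooth solution $u\ge0$ with initial value $u_0$, and $u>0$ for $t>0$
unless $u_0\equiv0$.

\begin{lem}\label{scalar}
Let $\mu$ be continuous on $X\times[0,T]$ and let $C>0$. Suppose that near
each $(x_0,t_0)$ with $t_0>0$ there is a smooth $f\ge\mu$ such that
\[
f=\mu\quad\text{and}\quad\Box f\ge-C|\mu|\qquad\text{at }(x_0,t_0).
\]
If $\mu(\cdot,0)\ge0$, then $\mu\ge0$. If in addition
$\mu(\cdot,0)\not\equiv0$, then $\mu>0$ for $t>0$.
\end{lem}

\begin{proof}
Choose a smooth $u_0$ with $0\le u_0\le\mu(\cdot,0)$, not identically zero
unless $\mu(\cdot,0)$ is, and let $u$ be as above. For $\varepsilon>0$ the
function $w=e^{-Ct}u-\varepsilon e^{2Ct}$ satisfies $\Box w<-C|w|$, and
$w<\mu$ at $t=0$. Suppose $w$ first reaches $\mu$ at $(x_0,t_0)$. Then $f-w$
vanishes there and is non-negative nearby for $t\le t_0$. At that point
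$\Box f\le\Box w<-C|\mu|$, a contradiction. Letting $\varepsilon\to0$ gives
$\mu\ge e^{-Ct}u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) and (2). Let $r\in\{1,2\}$, and let $L>0$ bound all $|\lambda_\alpha|$
on $X\times[0,T]$. Given $(x_0,t_0)$, take $A$ and $W$ from Proposition
\ref{test}(b). Call the basis there $B_\alpha$, and put
$\nu_\alpha=\cR(B_\alpha,B_\alpha)\in[\mu_r,L]$. Extend $A$ as a constant
matrix in normal coordinates, and form $f$ and $D$ as in Proposition
\ref{barrier}. Since $A\in\cC_r$ at all nearby points and times,
Proposition \ref{test}(a) gives $f\ge\mu_r$, with equality at $(x_0,t_0)$.

Every commutator $[A,E]$ lies in $W$, because
$\tr[A,E]=\tr(A[A,E])=0$. So the first factor of $D$ lies in $W$, and by
antisymmetry $D\in W\otimes W$. Writing
$D=\sum D_{\alpha\beta}B_\alpha\otimes B_\beta$, we get from \eqref{square}
\[
\Box f=\frac12\sum_{\alpha,\beta}\nu_\alpha\nu_\beta|D_{\alpha\beta}|^2
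\ge-2nL\,|\mu_r|\qquad\text{at }(x_0,t_0),
\]
since a product of two numbers in $[\mu_r,L]$ is at least $-L|\mu_r|$.
Lemma \ref{scalar}, applied to the continuous function $\mu_r$, proves both
assertions of part $r$.

\medskip
(3) It remains to treat the Ricci curvature. Let $\rho$ be its lowest
eigenvalue. Choose normal coordinates at $(x_0,t_0)$ in which $R^{i\bar j}$
is diagonal there, with entries $\rho=\rho_1\le\dots\le\rho_n$. Then
$f=R^{1\bar1}/g^{1\bar1}\ge\rho$, with equality at $(x_0,t_0)$. By
\eqref{ob} and what we have just proved, $R_{p\bar p1\bar1}\ge0$ for
$p\ne1$. Hence \eqref{quot} and \eqref{boxric} give, at $(x_0,t_0)$,
\[
\Box f=\sum_p\rho_pR_{p\bar p1\bar1}\ge\rho\sum_pR_{p\bar p1\bar1}
=\rho^2\ge0 .
\]
Lemma \ref{scalar}, applied to $\rho-\min_X\rho(\cdot,0)$, yields
\begin{equation}\label{ric}
\rho\ge\min_X\rho(\cdot,0).
\end{equation}
So positive and non-negative Ricci curvature are both preserved.
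\end{proof}

\section{Proof of Corollary \ref{bound}}

\begin{proof}
By Theorems \ref{main} and \ref{pointwise} we may assume $n=2$. For the
normalized flow, \eqref{ric} gives $\Ric\ge-ae^{-t}g$. In any unitary frame
$R=K_1+K_2+2R_{1\bar12\bar2}$, so $0\le R_{1\bar12\bar2}\le R/2$ by
\eqref{ob} and \eqref{pairs}. Therefore
\[
-ae^{-t}-\tfrac12R\le R_{1\bar1}-R_{1\bar12\bar2}=K_1
\le R_{1\bar1}=R-R_{2\bar2}\le R+ae^{-t}.
\]
The bound on $|\Rm|$ follows by polarization, as in Section 4.
\end{proof}

\end{document}
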